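# Rank Minimization over Finite Fields with Sparse Sensing Matrices: Sharp Thresholds and the Sparsity–Measurement Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n\times n$ matrix of rank $r$ over a finite field has $d=r(2n-r)$ degrees of freedom. Tan, Balzano and Draper showed that, for $r$ proportional to $n$, it can be recovered from $(1+\varepsilon)d$ random linear measurements that each involve $\Omega(n\log n)$ entries. They asked whether sparser measurements suffice, and at what cost. This paper answers both questions. For a fixed matrix and $k$ measurements of density $\delta$, the minimax error probability is shown to be of exact order $\min\{1,q^{d-k}+d(1-\delta)^k\}$, and the min-rank decoder attains it. At linear rank, $\Theta(\log n)$ entries per measurement are therefore necessary and sufficient. For a uniformly random matrix with $r/\log n\to\infty$, any $(1+\varepsilon)d$ linearly independent measurements are shown to suffice once the positions of the entries are randomly permuted. This gives the sharp threshold for matrix completion over finite fields, and the asymptotic number of measurements required at every density.

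## I. Introduction

This paper studies the recovery of a low-rank matrix $X\in\mathbb F_q^{n\times n}$ from its inner products with $k$ sparse sensing matrices. In the language of rank-metric codes, the sensing matrices are parity checks, $X$ is the channel error, and the measurements form the syndrome.

### A. Motivations

Let each entry of each sensing matrix be non-zero independently with probability $\delta$, and let $r/n\to\gamma>0$. The main theorem of Tan, Balzano and Draper [1] states that if $\delta=\Omega(\log n/n)$, then the min-rank decoder recovers a fixed $X$ from $(1+\varepsilon)d$ measurements with high probability. Dense sensing matrices can do no better.

Several questions were left open in [1]. How small can $\delta$ be? How does the number of measurements grow once $\delta$ is too small? How fast does the error probability decay, and can another decoder make it decay faster?

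### B. Main Contributions

The answers depend on whether $X$ is arbitrary or random. There are three main results.

Firstly, for arbitrary $X$, Theorem 2 determines the error probability up to a factor depending only on $q$. It covers every $n,r,k$ and every density up to that of the uniform distribution. Recovery is reliable if and only if $k-d\to\infty$ and $k\delta-\ln d\to\infty$.

Secondly, for uniformly random $X$ with $r/\ln n\to\infty$, Theorem 5 shows that only the number of linearly independent measurements matters, to first order. This holds for every ensemble that treats the $n^2$ positions symmetrically. In particular, $(1+\varepsilon)d$ random entries determine $X$.

Thirdly, Theorem 11 deduces the tradeoff between $\delta$ and $k$ for random $X$.

**Table I.** Sufficient conditions for recovery when $r/n\to\gamma\in(0,1)$.

| Result | Matrix $X$ | Sensing | Measurements | Mean entries per measurement |
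|---|---|---|---|---|
| [1] | fixed | i.i.d. | $(1+\varepsilon)d$ | $\Omega(n\log n)$ |
| Theorem 2 | fixed | i.i.d. | $d+\omega(1)$ | $\frac{2+\varepsilon}{\gamma(2-\gamma)}\ln n$ |
| Theorem 11 | uniform | i.i.d. | $(1+\varepsilon)d$ | $\omega(1)$ |
| Theorem 5 | uniform | distinct random entries | $(1+\varepsilon)d$ | $1$ |

### C. Related Work

The closest work is [1], from which we take the model and the idea of grouping competing matrices by their Hamming distance from $X$. Emad and Milenkovic [2] treated tensors, and Seong and Lee [3] treated sparse sensing of sparse vectors. Logarithmic row weight also governs the rank of sparse random matrices [4].

For matrix completion over finite alphabets, Vishwanath [5] gave bounds that are tight up to a logarithmic factor. Saunderson, Fazel and Hassibi [6] and Soleymani et al. [7] studied algorithms. Recently, Yan et al. [8] proved that $O(\mu nr\log n)$ random entries identify a fixed matrix over any field, where $\mu\ge1$ is a coherence parameter. That order is optimal for their class of matrices. For a random matrix, Theorem 5 removes the logarithm and gives the optimal constant.

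Krivelevich, Lew and Michaeli conjectured that a dimension count is similarly sharp for the rigidity of random graphs. Peled and Peleg [9] proved this in dimensions $o(\sqrt n)$.

Our proof of the completion threshold combines an entropy count with a sharp transition, as Kudekar et al. [10] did for Reed–Muller codes. A related dimension count is used in [9]. Our comparison of nested estimation problems is in the spirit of Reeves and Pfister [11]. Lemma 6 is a finite-field analogue of the correlation bound for partial sums in [12], and Lemma 8 is an analogue of coning in rigidity theory [13].

### D. Outline of Paper

Section II describes the model, and Section III proves the converse bounds. Sections IV and V treat fixed and random matrices respectively. Section VI derives the tradeoff, and Section VII concludes. The longer proofs are in the appendices.

## II. Problem Setup and Model

### A. Notation

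Throughout, $1\le r\le n$ and
$$N=n^2,\qquad d_s=s(2n-s),\qquad d=d_r,\qquad \beta=1-1/q.$$
Note that $nr\le d\le 2nr$. The number of non-zero entries of $W$ is $\|W\|_0$, and $W[S]$ is the restriction of $W$ to a set $S$ of positions. Entropies are in base $q$.

Let $\mathcal R_s$ be the set of $n\times n$ matrices of rank at most $s$. For $0\le s\le n$ we have [1, Lemma 1]
$$q^{d_s}\le|\mathcal R_s|\le4q^{d_s}.\tag{1}$$

### B. System Model

Sensing matrices $A_1,\dots,A_k$, independent of $X$, define the *sensing operator* $\mathbf AX=(\langle A_a,X\rangle)_{a\le k}$. Its rank $\operatorname{rk}\mathbf A$ is the dimension of the span of the $A_a$.

A decoder sees $\mathbf A$ and $\mathbf AX$. The *min-rank decoder* returns a matrix of least rank consistent with the measurements. Counting ties as errors, its error event is
$$\mathcal E=\{\exists Z\ne X:\ \operatorname{rank}Z\le\operatorname{rank}X,\ \mathbf AZ=\mathbf AX\}.$$

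In the *$\delta$-sparse model*, where $0<\delta\le\beta$, the entries of the $A_a$ are independent. Each is zero with probability $1-\delta$ and is otherwise uniform on $\mathbb F_q\setminus\{0\}$. Equivalently, each is uniform on $\mathbb F_q$ with probability $\delta/\beta$ and is otherwise zero. So, as in [1], a matrix $W$ with $\|W\|_0=w$ satisfies
$$\mathbb P(\mathbf AW=0)=\theta(w):=\big[q^{-1}+\beta(1-\delta/\beta)^w\big]^k.\tag{2}$$

A random operator $\mathbf A$ is *exchangeable* if $\mathbf A\pi$ has the same law as $\mathbf A$ for every permutation $\pi$ of the $N$ positions. The $\delta$-sparse model is exchangeable, and so is the sampling of $k$ distinct random entries.

## III. Necessary Conditions for Recovery

Define
$$p^*=\min\{1,\ q^{d-k}+d(1-\delta)^k\}.$$
The first term in the sum reflects a shortage of measurements. The second reflects entries that no measurement involves.

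**Proposition 1 (Converse).** *Consider any decoder, which may know $r$.*

*(a) In the $\delta$-sparse model, its error probability is at least $p^*/(8q)$ for some $X\in\mathcal R_r$.*

*(b) In any model, if $X$ is uniform on $\mathcal R_r$, it succeeds with probability at most $\mathbb E\min\{1,q^{\operatorname{rk}\mathbf A-d}\}$.*

*Proof.* We bound averages over $X$, so we may assume that the decoder is deterministic. Given $\mathbf A$, it is correct on at most $q^{\operatorname{rk}\mathbf A}$ matrices. With (1), this proves (b).

For (a), first take $X$ uniform on $\mathcal R_r$. Condition on the first $k_0=\min\{k,d-1\}$ sensing matrices. They divide $\mathcal R_r$ into at most $|\mathcal R_r|/2$ classes, so at least half of $\mathcal R_r$ can be arranged in disjoint pairs within classes. By (2), the remaining measurements fail to separate a given pair with probability at least $q^{k_0-k}$. The average error is thus at least
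$$\tfrac14q^{k_0-k}\ge\tfrac1{4q}\min\{1,q^{d-k}\}.$$

Next let the first $r$ rows of $X$ be uniform and the others zero. With probability at least $\frac12\min\{1,nr(1-\delta)^k\}$, some entry in those rows is involved in no measurement. The decoder then errs with probability at least $1/2$. The average error is at least $\frac18\min\{1,d(1-\delta)^k\}$. The larger of the two bounds is at least $p^*/(8q)$. ∎

## IV. Sparse Sensing of a Fixed Matrix

**Theorem 2 (Error probability in the sparse model).** *There is a constant $C_q$, depending only on $q$, such that for all $n,r,k$, all $0<\delta\le\beta$ and all $X\in\mathcal R_r$,*
$$\mathbb P(\mathcal E)\le C_q\min\{1,\ q^{d-k}+d(1-\delta)^k\}.$$

By Proposition 1(a), no decoder improves on this by more than a constant factor in the worst case. Three consequences address the questions in [1].

1. The worst-case error tends to zero if and only if $k-d\to\infty$ and $k\delta-\ln d\to\infty$. When $r/n\to\gamma>0$ and $k\sim d$, the critical density is
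$$\delta\sim\frac{2}{\gamma(2-\gamma)}\cdot\frac{\ln n}{n^2}.$$

2. If $\delta=\Theta(\log n/n)$, $k=\Theta(n^2)$ and $k\ge(1+\varepsilon)d$, the worst-case error is $e^{-(1+o(1))k\delta}$. The speed $n\log n$ obtained in [1] is therefore exact at that density.

3. If $\delta$ is fixed, $r/n\to\gamma$ and $k/n^2\to\alpha$, the best worst-case error exponent over all decoders, in base $q$ and normalized by $n^2$, is
$$\min\Big\{\max\{\alpha-\gamma(2-\gamma),0\},\ \alpha\log_q\tfrac1{1-\delta}\Big\}.$$
For $\delta=\beta$, this confirms in the minimax sense the conjecture of [1] that the min-rank decoder has the best exponent.

The proof, in Appendix B, is a union bound. It rests on two counts of the low-rank matrices in a Hamming ball, which are proved in Appendix A.

**Lemma 3 (Small balls).** *Let $\operatorname{rank}X=r$ and $K=4eq$. Let $B(w)$ be the number of $Z\in\mathcal R_r$ with $\|Z-X\|_0\le w$. For integers $1\le w\le d$,*
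$$B(w)\le(Kd/w)^w.$$

**Lemma 4 (Large balls).** *With the same notation, there is an absolute constant $C_0$ such that for $0\le\xi\le1$,*
$$B\big((1-\xi)\beta d\big)\le C_0\,q^de^{-\xi^2d/4}.$$

Both bounds have the form one would obtain if $\mathcal R_r$ were a linear space of dimension $d$.

## V. Exchangeable Sensing of a Random Matrix

The logarithm in Theorem 2 is forced by special matrices, such as those supported on $r$ rows. It disappears for a typical matrix.

**Theorem 5 (Achievability for exchangeable operators).** *There is an absolute constant $C$ with the following property. Let $q$ be any prime power, $0<\varepsilon\le1$ and $r\ge C\varepsilon^{-2}\ln n$. If $X$ is uniform on $\mathcal R_r$ and $\mathbf A$ is exchangeable, then*
$$\mathbb P(\mathcal E)\le\mathbb P\big(\operatorname{rk}\mathbf A<(1+\varepsilon)d\big)+\frac{C}{\varepsilon^3r}.$$

By Proposition 1(b), the threshold $d$ is sharp. For fixed $\varepsilon$, the condition on $r$ is also optimal up to its constant. Indeed, if $r\le\frac18\ln n$, then $2d\le\frac12n\ln n$ random entries miss a whole row with high probability.

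The proof has three steps. We first show that, for any fixed operator, the ability to predict an entry undergoes a sharp transition as the rank of $X$ grows. We then locate this transition for random entries. Finally we show that every exchangeable operator is nearly as informative as the same number of random entries.

### A. The Effect of Increasing the Rank

Let $u_1,v_1,u_2,v_2,\dots$ be independent uniform vectors in $\mathbb F_q^n$. For $s\ge0$, put
$$X_s=\sum_{l=1}^su_lv_l^T=U_sV_s^T.$$
For a random vector $F$ in a Euclidean space, write $\operatorname{var}F=\mathbb E\|F-\mathbb EF\|^2$.

**Lemma 6 (Correlation between ranks).** *Let $s\le t$. If $F$ is a function of $X_s$ and $F'$ is a function of $X_t$, with values in the same Euclidean space, then*
$$\mathbb E\langle F,F'\rangle-\langle\mathbb EF,\mathbb EF'\rangle\le q^{-(t-s)/2}\sqrt{\operatorname{var}F\cdot\operatorname{var}F'}.$$

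*Proof.* The sequence $(X_s)$ is a Markov chain. By iteration and Cauchy–Schwarz, it suffices to show, for scalar $f$, that
$$\operatorname{var}\mathbb E[f(X_{s+1})\mid U_s,V_s]\le q^{-1}\operatorname{var}f(X_{s+1}).$$
Fix a non-trivial additive character $\chi$ of $\mathbb F_q$. For $U,V\in\mathbb F_q^{n\times(s+1)}$, expand
$$f(UV^T)=\sum_{M,M'}c(M,M')\,\chi(\langle M,U\rangle+\langle M',V\rangle).$$
The left side is invariant under $(U,V)\mapsto(UG,VG^{-T})$ for invertible $G$. Hence $c$ is constant on each orbit $\{(MG,M'G^{-T})\}$.

Averaging over the last columns of $U$ and $V$ keeps exactly those terms in which the last columns of $M$ and $M'$ vanish. If $M\ne0$ and $G$ is uniform, the last column of $MG$ vanishes with probability at most $(q^s-1)/(q^{s+1}-1)<1/q$. The same holds for $M'G^{-T}$ if $M'\ne0$. So at most a fraction $1/q$ of every non-zero orbit survives. Parseval's identity completes the proof. ∎

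Fix a deterministic operator $\mathbf A$. Let $Z_s$ be a *posterior sample*, that is, a conditionally independent copy of $X_s$ given $\mathbf AX_s$. Define $\kappa_s$ and $m_s$ by
$$\kappa_s=\mathbb P(Z_s=X_s),\qquad q^{-1}+\beta m_s=\mathbb P(Z_s[1,1]=X_s[1,1]).$$
Both probabilities are collision probabilities, of the form $\mathbb E\sum_z\mathbb P(T=z\mid Y)^2$ for a target $T$ and an observation $Y$. By Jensen's inequality, such a quantity is at least $q^{-H(T\mid Y)}$, and it cannot decrease when more is observed. In particular, $0\le m_s\le1$.

**Lemma 7 (Sharp transition in the rank).** *For $s\le t$,*
$$m_t(1-m_s)\le q^{-(t-s)}m_s(1-m_t).\tag{3}$$
*In particular, $m_t\le m_s$. If also $s\le n$, then*
$$\kappa_t(1-\kappa_s)\le q^{-(t-s)/2}+4q^{-\lfloor(n-s)/2\rfloor}.\tag{4}$$

*Proof.* Let $\mathbf B$ be a linear map. Let $F_s$ be the conditional law of $\mathbf B(Z_s-X_s)$ given $X_s$, viewed as a vector of probabilities. We claim that
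$$\mathbb E\langle F_s,F_t\rangle=\mathbb P(\mathbf BZ_t=\mathbf BX_t)\qquad(s\le t).\tag{5}$$
Draw the two posterior samples independently given $(X_s,X_t)$, also when $s=t$. The matrix $L=X_t-X_s$ is independent of $X_s$, and the left side of (5) equals $\mathbb P(\mathbf B(Z_s+L)=\mathbf BZ_t)$. Now condition on $(\mathbf AX_s,L)$, which determines $\mathbf AX_t$. Then $X_s$ and the two samples are independent, and $X_s$ has the same law as $Z_s$. We may therefore replace $Z_s$ by $X_s$, which gives (5).

First let $\mathbf B$ extract the $(1,1)$ entry. The law of $Z_s-X_s$ is invariant under non-zero scalars. So $\mathbb EF_s$ is the mixture of the point mass at zero and the uniform law, with weights $m_s$ and $1-m_s$. Thus $\langle\mathbb EF_s,\mathbb EF_t\rangle=q^{-1}+\beta m_sm_t$. By (5),
$$\mathbb E\langle F_s,F_t\rangle-\langle\mathbb EF_s,\mathbb EF_t\rangle=\beta m_t(1-m_s),\qquad \operatorname{var}F_s=\beta m_s(1-m_s).$$
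Applying Lemma 6 and squaring gives (3).

Next let $\mathbf B$ be the identity. Both variances are at most one, and
$$\langle\mathbb EF_s,\mathbb EF_t\rangle\le\kappa_s\kappa_t+\max_{W\ne0}\mathbb P(Z_s-X_s=W).$$
Since $Z_s$ has rank at most $s$, inequality (4) follows from (5), Lemma 6 and the bound
$$\mathbb P(\operatorname{rank}(X_s+W)\le s)\le4q^{-\lfloor(n-s)/2\rfloor}\qquad(W\ne0),\tag{6}$$
which is proved in Appendix C. ∎

### B. Matrix Completion

For a set $S$ of positions other than $(1,1)$, let $m_s(S)$ be the value of $m_s$ when $\mathbf A$ is restriction to $S$. Note that $m_0(S)=1$. Define
$$\tau(S)=\max\{s:m_s(S)\ge1/2\}.$$

**Lemma 8 (Effect of one more entry).** *The function $\tau$ is finite, and $\tau(S)\le\tau(S\cup\{f\})\le\tau(S)+1$ for every position $f\ne(1,1)$.*

*Proof.* The first inequality holds because more is observed. Since $m_1(\emptyset)=q^{-2}<1/2$, the other claims follow once we show that
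$$m_{s+1}(S\cup\{f\})\le m_s(S).\tag{7}$$
Transposing if necessary, assume that $f$ lies in a row $i\ne1$. Let $x$ be row $i$ of $U_{s+1}$. Choose an invertible $G$, depending only on $x$, such that the first $s$ coordinates of $xG$ vanish. Write
$$X_{s+1}=(U_{s+1}G)(V_{s+1}G^{-T})^T=X'+L,$$
where $X'$ comes from the first $s$ columns of the two factors and $L$ from the last.

Row $i$ of $X'$ is zero. Outside that row, $X'$ is distributed as $X_s$ and is independent of $L$. Let $S'$ be $S$ with row $i$ removed. Then $L$ and $X'[S']$ together determine $X_{s+1}[S\cup\{f\}]$. Revealing them shows that $m_{s+1}(S\cup\{f\})\le m_s(S')\le m_s(S)$. ∎

Let $\mathbb P_p$ be the law under which each position other than $(1,1)$ lies in $S$ independently with probability $p$. For $0<p<p'<1$,
$$\mathbb E_p\big[(p'/p)^{\tau}\big]\cdot\mathbb E_{p'}\big[(p'/p)^{-\tau}\big]\le1.\tag{8}$$
To see this, let $\mathbb Q$ be the probability measure proportional to $(p'/p)^\tau\,\mathbb P_p$. Its density with respect to $\mathbb P_{p'}$ is proportional to
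$$(p'/p)^{\tau(S)-|S|}\Big(\frac{1-p'}{1-p}\Big)^{|S|}.$$
By Lemma 8, this density and $(p'/p)^{-\tau}$ are both decreasing in $S$. Harris's inequality gives $\mathbb E_{p'}[(p'/p)^{-\tau}]\le\mathbb E_{\mathbb Q}[(p'/p)^{-\tau}]$, which is (8).

**Proposition 9 (Completion from random entries).** *Let $0<\eta\le1$. Let $s,\ell,k'$ be positive integers with*
$$s+3\ell\le n,\qquad(1+\eta)^\ell\ge16N^2/\eta,\qquad(1+\eta)^2(d_{s+3\ell}+2)\le k'<N.$$
*If $\Omega$ is a uniformly random set of $k'$ positions, then $H(X_s\mid X_s[\Omega],\Omega)\le4$.*

*Proof.* Put $t=s+3\ell$, $p'=k'/N$ and $p=p'/(1+\eta)$. For any set $T$ of positions, (1) and the chain rule give
$$d_t+2\ge H(X_t[T])\ge\sum_{f\in T}H\big(X_t[f]\,\big|\,X_t[T\setminus\{f\}]\big).$$
Let $T$ contain each position independently with probability $p$, and take expectations. By symmetry under row and column permutations,
$$\mathbb E_p\,H(X_t[1,1]\mid X_t[S])\le\frac{d_t+2}{pN}\le\frac1{1+\eta}\le1-\frac\eta2.\tag{9}$$

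If $\tau(S)<s+2\ell$, then $m_t(S)\le q^{-\ell}$ by (3). For such $S$,
$$H(X_t[1,1]\mid X_t[S])\ge1-\log_q(1+q^{1-\ell})\ge1-4\cdot2^{-\ell}\ge1-\eta/4.$$
Comparison with (9) shows that $\mathbb P_p(\tau\ge s+2\ell)\ge\eta/4$. Now (8) gives
$$\mathbb P_{p'}(\tau<s+\ell)\le\frac4\eta(1+\eta)^{-\ell}\le\frac1{4N^2}.$$
If $\tau(S)\ge s+\ell$, then (3) gives $1-m_s(S)\le q^{-\ell}\le1/(16N^2)$.

Suppose that each entry of $X_s$ is observed independently with probability $p'$. By the last two bounds, a posterior sample is wrong at any given position with probability at most $N^{-2}$. It therefore differs from $X_s$ with probability at most $1/N$, and Fano's inequality bounds the conditional entropy of $X_s$ by $2$.

The number of observed entries is binomial with integer mean $k'$, so it is at most $k'$ with probability at least $1/2$. Since the conditional entropy decreases with the number of observed entries, the claim follows. ∎

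### C. Comparison with Random Entries

The next lemma makes no use of low rank. It holds for every source.

**Lemma 10 (Entropy comparison).** *Let $x$ be a random vector in $\mathbb F_q^N$, and let $\pi$ be an independent uniform permutation of its coordinates. Let $\mathbf A$ be a fixed linear map of rank $k$, and let $b\ge2$ be an integer. Then*
$$H(\mathbf A\pi x\mid\pi)\ge H(x[\Omega]\mid\Omega)-4b^2,$$
*where $\Omega$ is an independent uniform set of $\lceil(1-2/b)k\rceil$ coordinates.*

The proof, in Appendix D, puts $\mathbf A$ in systematic form and trades its measurements for coordinates one at a time. The loss $4b^2$ does not grow with $N$ or $k$. This is what lets us pass from entropy to exact recovery.

### D. Proof of Theorem 5

By exchangeability, it suffices to fix an operator $\mathbf A$ of rank at least $(1+\varepsilon)d$ and to bound the error of $\mathbf A\pi$ for uniform $\pi$. Such an operator exists only if $(1+\varepsilon)d\le N$. Since $N-d=(n-r)^2$, we may assume that $n-r\ge\varepsilon n/2$. Put
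$$\eta=\varepsilon/10,\quad\ell=\lfloor\eta r/4\rfloor,\quad s=r+\ell,\quad k'=\lceil(1+\eta)^4d\rceil,\quad b=\lceil4/\eta\rceil.$$

The hypotheses of Proposition 9 hold when $C$ is large. Indeed, $4\ell\le n-r$, and $r\ge C\varepsilon^{-2}\ln n$ gives $(1+\eta)^\ell\ge16N^2/\eta$. Moreover,
$$d_{r+4\ell}+2\le(1+\eta)d+2\le(1+\eta)^2d,\qquad k'<(1+\eta)^5d\le(1+\varepsilon)d\le N.$$
Since $1-2/b\ge1/(1+\eta)$, we also have $\lceil(1-2/b)\operatorname{rk}\mathbf A\rceil\ge k'$. Lemma 10 and Proposition 9 therefore give
$$H(X_s\mid\mathbf A\pi X_s,\pi)\le4b^2+4.$$

By Markov's inequality, $H(X_s\mid\mathbf A\pi X_s)\le\ell/4$ for all but a fraction $16(b^2+1)/\ell=O(\varepsilon^{-3}/r)$ of the permutations $\pi$. Fix such a $\pi$. For the operator $\mathbf A\pi$ we have $\kappa_s\ge q^{-\ell/4}$. Applying (4) to the ranks $r<s$ yields
$$1-\kappa_r\le5q^{-\ell/4}.\tag{10}$$

It remains to pass from $X_r$ to the uniform law on $\mathcal R_r$. A matrix of rank $r$ has exactly $|GL_r(\mathbb F_q)|\ge q^{r^2}/4$ factorizations $UV^T$ with $U,V\in\mathbb F_q^{n\times r}$. A matrix of smaller rank has at least as many, since $V$ can be any basis of an $r$-dimensional space containing its row space.

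Let $\mathcal B$ be the set of matrices of rank exactly $r$ on which the min-rank decoder fails. When $X_r\in\mathcal B$, the true matrix has posterior probability at most $1/2$. Hence
$$1-\kappa_r\ge\tfrac12\mathbb P(X_r\in\mathcal B)\ge\tfrac18|\mathcal B|q^{-d}.$$
By (1) and (10), the error probability for uniform $X$ is at most
$$\frac{|\mathcal B|+|\mathcal R_{r-1}|}{|\mathcal R_r|}\le40q^{-\ell/4}+4q^{-2(n-r)}=O(1/\ell).$$
Adding the fraction of exceptional permutations proves the theorem. ∎

## VI. The Tradeoff Between Sparsity and the Number of Measurements

We return to the $\delta$-sparse model. Let $\lambda=\delta n^2$ be the mean number of entries per measurement. Let $\rho(k)$ be the expected rank of the operator formed by $k$ measurements, and put
$$k^*=\min\{k:\rho(k)\ge d\}.$$
For $\alpha,\lambda>0$, define
$$\Phi(\alpha,\lambda)=\max_{0\le y\le1}\Big\{\exp\big(-\alpha\lambda e^{-\lambda y}\big)-\alpha\big[1-(1+\lambda y)e^{-\lambda y}\big]\Big\}.$$

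**Theorem 11 (Threshold at every density).** *Fix $q$. Let $r/\ln n\to\infty$ and $r/n\to\gamma\in[0,1)$. Let $X$ be uniform on $\mathcal R_r$, and let $\delta\in(0,\beta]$ depend arbitrarily on $n$.*

*(a) Fix $0<\varepsilon<1$. If $k\ge(1+\varepsilon)k^*$, then $\mathbb P(\mathcal E)\to0$. If $k\le(1-\varepsilon)k^*$, then the error probability of every decoder tends to one.*

*(b) We have $k^*\sim d$ if and only if $\lambda\to\infty$.*

*(c) If $\gamma=0$, then $k^*\sim d/(1-e^{-\lambda})$.*

*(d) If $\gamma>0$ and $\lambda$ is constant, then $k^*/n^2$ tends to the unique solution $\alpha$ of $\Phi(\alpha,\lambda)=(1-\gamma)^2$.*

*(e) If $\gamma>0$ and $\lambda\to0$, then $k^*\sim\frac2\delta\ln\frac1{1-\gamma}$.*

*Proof.* Let $\sigma=1-(1-\delta)^N\sim1-e^{-\lambda}$ be the probability that a sensing matrix is non-zero. In a subspace of codimension $j$, some $j$ coordinates are determined by the others. So a sensing matrix lies in that subspace with probability at most $(1-\delta)^j$ (Odlyzko's argument). By concavity of $1-(1-\delta)^j$ in $j$,
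$$\sigma\Big(1-\frac{\rho(k)}N\Big)\le\mathbb E\big[1-(1-\delta)^{N-\operatorname{rk}\mathbf A}\big]\le\rho(k+1)-\rho(k)\le\sigma.\tag{11}$$
In particular, $k^*\ge d/\sigma$.

Put $c=(1-\gamma)^2/3$, so that $d\le(1-2c)N$ for large $n$. As long as $\rho(k)\le(1+c)d$, the increments in (11) are at least $c\sigma$. Thus $\rho(k)\ge(1+c\varepsilon)d$ in the first case of (a), and $\rho(k)\le(1-c\varepsilon)d+1$ in the second.

Deleting one sensing matrix lowers the rank by at most one, and at most $\operatorname{rk}\mathbf A$ of them lower it. The Efron–Stein inequality therefore gives $\operatorname{var}(\operatorname{rk}\mathbf A)\le\rho(k)$. Part (a) follows from Chebyshev's inequality, Theorem 5 and Proposition 1(b).

In (b), necessity follows from $k^*\ge d/\sigma$. For sufficiency, the increments in (11) are at least $1-e^{-c\lambda}$ while $k\le(1-c)N$. In (c), they are $(1-o(1))\sigma$ for all $k<k^*$.

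For (d), we use the rank formula of Coja-Oghlan, Ergür, Gao, Hetterich and Rolvien [14, Theorem 1.1]. Consider a random matrix with $N$ columns, Poisson row and column degrees of means $\lambda$ and $\alpha\lambda$, and independent uniform non-zero values. Their formula states that its rank divided by $N$ tends in probability to $1-\Phi(\alpha,\lambda)$.

As in their example on random bipartite graphs, this transfers to independent entries. Given typical numbers of rows and of non-zero entries, our law has bounded density with respect to theirs, and changing these numbers by $o(N)$ changes the rank by $o(N)$. Hence $\rho(\lfloor\alpha N\rfloor)/N\to1-\Phi(\alpha,\lambda)$. By (11), this limit is continuous in $\alpha$, increases strictly while below one, and tends to one. Part (d) follows because $d/N\to1-(1-\gamma)^2$.

For (e), let $k\delta\to x$. The expected number of sensing matrices with two or more non-zero entries is at most $k\lambda^2=o(N)$. Those with exactly one non-zero entry cover a given position with probability tending to $1-e^{-x}$. So $\rho(k)/N\to1-e^{-x}$, which gives (e). ∎

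## VII. Discussion and Conclusion

### A. Coding-Theoretic Interpretation

The kernel of $\mathbf A$ is a linear code of rate $R=1-\operatorname{rk}\mathbf A/n^2$. Theorem 5 says that *every* linear code whose rate is bounded away from $(1-\gamma)^2$ from below, after random interleaving, corrects a uniformly random error of rank at most $\gamma n$ with high probability. By Proposition 1(b), no code of asymptotically higher rate does so. The code needs no distance property, and may even consist of all arrays that vanish on a prescribed set of positions.

### B. Conclusion and Future Directions

At linear rank, the i.i.d. ensemble meets the information-theoretic limit down to density $\Theta(\log n/n^2)$ for arbitrary matrices, and down to density $\omega(1/n^2)$ for random ones. Neither bound can be lowered.

Three questions remain. For random matrices of rank $O(\log n)$, poorly observed rows can govern the threshold, and we have not determined it there. Our results concern noiseless measurements only. Finally, the proofs do not provide an efficient decoder.

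## Appendix A: Proofs of Lemmas 3 and 4

*Proof of Lemma 3.* Fix a nonsingular $r\times r$ submatrix $X[I\times J]$, and fix orderings of all positions and of all submatrices. Let $Z$ be counted by $B(w)$, and put $W=Z-X$. We uncover entries of $W$ one at a time. At each moment, $G$ denotes the matrix equal to $Z$ at the uncovered positions and to $X$ elsewhere.

First uncover $I\times J$, and let $w_0$ be the weight of $W$ there. Let $Z[P\times Q]$ be the first nonsingular submatrix of $Z[I\times J]$ of maximum size, possibly empty. Then $|P|\ge r-w_0$. Repeat the following round.

1. Uncover all of the rows $P$ and columns $Q$.

2. Suppose that $G[(P\cup\{i\})\times(Q\cup\{j\})]$ is nonsingular for some $i\notin P$ and $j\notin Q$. Take the first such $(i,j)$, and uncover it if necessary. If the submatrix remains nonsingular, add $i$ to $P$ and $j$ to $Q$. If it does not, then $W[i,j]\ne0$.

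3. Suppose instead that there is no such $(i,j)$. If $G=Z$, stop. Otherwise uncover the first position $(i,j)$ where they differ, and call it *special*. The corresponding enlarged minor was zero, and it is an affine function of this entry with non-zero slope. It is therefore now non-zero. Add $i$ to $P$ and $j$ to $Q$.

Every round but the last enlarges $P$ or uncovers a position, so the procedure stops. The submatrix $Z[P\times Q]$ stays nonsingular, so $|P|\le r$. Hence the number $t$ of special positions is at most $w_0$. Every uncovered position outside $I\times J$ lies in the final rows $P$ or columns $Q$, or in the support of $W$. There are at most $d+w$ such positions.

Record three objects:

- the matrix $W[I\times J]$;
- the $n\times n$ matrix $F$ equal to $W$ at the special positions and zero elsewhere;
- the other uncovered values of $W$, in order, padded with zeros to length $d+w$.

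This record determines the run, and hence $Z$. Indeed, in step 3 the required position is the first one in the support of $F$ that is still covered, and the procedure stops if there is none.

The weights $w_0,t,w_1$ of the three objects satisfy $t\le w_0$ and $w_0+t+w_1\le w$. So for $0<z\le1$,
$$z^{-w}(zn/r)^{w_0}(zr/n)^tz^{w_1}\ge1.$$
Summing the left side over all triples of objects gives
$$B(w)\le z^{-w}(1+qzn/r)^{r^2}(1+qzr/n)^{n^2}(1+qz)^{d+w}\le z^{-w}e^{4qzd}.$$
Take $z=w/(4qd)$. ∎

*Proof of Lemma 4.* For $Z$ of rank $s\le r$, let $P=\{i_1<\dots<i_s\}$ be the set of rows that are not in the span of the earlier rows. Define $Q$ in the same way for columns, and put $\nu(P)=\sum_l(i_l-l)$. We bound in two ways the number of matrices in the ball that have a given pair $(P,Q)$.

By the echelon form, there are $q^{s(n-s)-\nu(P)}$ choices of column space and $q^{s(n-s)-\nu(Q)}$ choices of row space. Each pair of spaces gives at most $q^{s^2}$ matrices. Since $d_s\le d-(r-s)$, the number is at most $q^{d-(r-s)-\nu(P)-\nu(Q)}$.

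Also, $Z$ is determined by its rows $P$ and columns $Q$, and hence by its entries in a fixed set of $d$ positions containing them. By Hoeffding's inequality, the number is at most $q^de^{-2\xi^2\beta^2d}\le q^de^{-\xi^2d/2}$.

Taking the geometric mean and summing gives
$$B\big((1-\xi)\beta d\big)\le q^de^{-\xi^2d/4}\sum_{s,P,Q}2^{-[(r-s)+\nu(P)+\nu(Q)]/2}.$$
For each $s$, the number of $P$ with $\nu(P)=j$ is at most the number of partitions of $j$, which is $e^{O(\sqrt j)}$. The sum is therefore bounded by an absolute constant. ∎

## Appendix B: Proof of Theorem 2

All constants here depend only on $q$. The decoder never fails on $X=0$, and $p^*$ increases with $r$, so we may assume that $\operatorname{rank}X=r$. By (2),
$$\mathbb P(\mathcal E)\le\Sigma:=\sum_{Z\in\mathcal R_r\setminus\{X\}}\theta(\|Z-X\|_0).$$
Put $\mu=d\,\theta(1)=d(1-\delta)^k$ and $\Lambda=2\ln(2K)$. We may assume that $k\ge d$ and $\mu\le e^{-\Lambda}$, since the claim is otherwise trivial. We will show that $\Sigma=O(\mu+q^{d-k})$. The bound $\Sigma\le4q^d\theta(1)$ settles the cases where $d$ is bounded or $\delta=\beta$. So assume that $d$ is large and $\delta<\beta$.

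Define $a>0$ by $e^{-a}=1-\delta/\beta$. For real $w\ge1$,
$$\theta(w)=q^{-k}e^{kg(aw)},\qquad g(x)=\ln\big(1+(q-1)e^{-x}\big).$$
The function $g$ satisfies $g(0)=\ln q$, $g(x)\le qe^{-x}$ and $\beta e^{-x}\le-g'(x)\le\beta$. Consequently,
$$\beta ka\ge-\ln\theta(1)\ge\ln d+\Lambda,\tag{12}$$
$$D(w):=\ln\frac{\theta(1)}{\theta(w)}\ge\beta ke^{-a}\big(1-e^{-a(w-1)}\big).\tag{13}$$
We group the terms of $\Sigma$ by the distance $w=\|Z-X\|_0$. By Lemma 3, those with $w=1$ contribute at most $K\mu$.

**Case 1: $a>d^{-1/2}$.** Put $M=ke^{-a}$. By (13),
$$D(w)\ge\tfrac M4\min\{1,(w-1)d^{-1/2}\}.$$
If $M\ge d^2$, the terms with $w\ge2$ contribute at most $4q^de^{-d^{3/2}/4}\theta(1)\le\mu$.

Suppose that $M<d^2$, and let $w_0=\lfloor d^{2/3}\rfloor$. For $w>w_0$ we have $kg(aw)\le qMe^{-aw_0}\le1$, so these terms contribute $O(q^{d-k})$. If $M\le d^{3/4}$, the terms with $w\le w_0$ contribute at most
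$$(Kd)^{w_0}e^{qM}q^{-k}\le q^{d-k}.$$
If $M>d^{3/4}$, then $D(w)\ge\frac14d^{1/12}(w-1)$ for $w\le w_0$. The terms with $2\le w\le w_0$ then contribute at most $\theta(1)\sum_{w=2}^{w_0}(Kd)^we^{-D(w)}\le\mu$.

**Case 2: $a\le d^{-1/2}$.** Put $y_w=(w-1)(\ln d+\Lambda)$. The function $x(1-e^{-y/x})$ increases in both $x$ and $y$. Since $\beta k\ge k/2$, (12) and (13) give
$$D(w)\ge(1-d^{-1/2})\,\tfrac k2\big(1-e^{-2y_w/k}\big).$$
In particular,
$$D(w)\ge y_w\big(1-d^{-1/2}-y_w/d\big),\qquad D(w)\ge\tfrac12\min\{k/2,\,y_w\}.\tag{14}$$
Choose $c\in(0,1/4)$ with $c\ln(K/c)\le1/8$. By Lemma 3, $B(cd)\le e^{d/8}$.

*Terms with $w\le cd$.* If $w\le\sqrt d$, the first bound in (14) gives $D(w)\ge(w-1)(\ln d+\Lambda-1)$. If $w>\sqrt d$ and $y_w\le k/2$, then $D(w)\ge y_w/2$ and $B(w)\le(K\sqrt d)^w$. In both situations,
$$B(w)e^{-D(w)}\le Kd\,(Ke^{-\Lambda/2})^{w-1}=Kd\,2^{1-w}.$$
These terms contribute at most $2K\mu$. The other terms with $w\le cd$ have $D(w)\ge d/4$, so together they contribute at most $\theta(1)$.

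*Terms with $w>cd$.* Call their sum $\Sigma'$. If $k\ge8d\ln q$, then $D(cd)\ge2d\ln q$ by (14), and so $\Sigma'\le\theta(1)$.

Suppose that $k<8d\ln q$. By (12), $kg(acd)\le qk\,d^{-cd/k}$. With $c'=c/(8\ln q)$, this gives
$$\theta(w)\le q^{-k}\exp\big(O(d^{1-c'})\big)\qquad(w>cd).\tag{15}$$
Put $\xi=1/\ln d$. If $k\ge(1+\xi)d$, then (15) gives $\Sigma'\le q^{-\xi d/2}$. This is smaller than $\theta(1)$, because $\theta(1)\ge e^{-ka}\ge e^{-O(\sqrt d)}$.

Finally, suppose that $k<(1+\xi)d$. By Lemma 4 and (15), the terms with $cd<w\le(1-\xi)\beta d$ contribute at most
$$C_0\,q^{d-k}\exp\big(-\xi^2d/4+O(d^{1-c'})\big)\le q^{d-k}.$$
For larger $w$, (12) gives $aw\ge\frac{1-\xi}{1+\xi}\ln d\ge\ln d-2$. Then $kg(aw)\le2e^2q$, so these terms contribute $O(q^{d-k})$. ∎

## Appendix C: Proof of Inequality (6)

Let $h=\lfloor(n-s)/2\rfloor$, and let $\mathcal V$ be the span of $v_1,\dots,v_s$. Except with probability at most $2q^{s-n}$, the space $\mathcal V$ has dimension $s$ and misses a fixed non-zero row of $W$. Condition on such a $V_s$. The rows of $X_s+W$ are then independent and uniform on cosets of $\mathcal V$, and one of them lies outside $\mathcal V$.

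Let $\mathcal V'$ be the span of the first $n-h$ rows. Choose $s$ coordinates onto which $\mathcal V$ projects bijectively. On these coordinates the rows are uniform, so $\dim\mathcal V'\ge s$ except with probability at most $q^{s-n+h}\le q^{-h}$.

If $\dim\mathcal V'\ge s$ and $\operatorname{rank}(X_s+W)\le s$, then $\mathcal V'$ has dimension $s$, contains every row, and differs from $\mathcal V$. Given an $s$-dimensional $\mathcal V'\ne\mathcal V$, each of the last $h$ rows lies in it with probability at most $1/q$, independently. The total probability is at most $2q^{s-n}+2q^{-h}\le4q^{-h}$. ∎

## Appendix D: Proof of Lemma 10

The claim is trivial if $k\le4b^2$, so assume that $k>4b^2$. Write $\tilde x=\pi x$. All entropies below are conditional on $\pi$. The joint entropy of a family of linear forms in $\tilde x$ is then unchanged when the coordinates are relabelled.

After row operations and relabelling, we may assume that the measurements are
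$$y_j=\tilde x_j+z_j,\qquad1\le j\le k,$$
where each $z_j$ is a linear form in $\tilde x_{k+1},\dots,\tilde x_N$. For $0\le j\le k$ and $0\le i\le k-j$, define
$$\psi_j(i)=H(y_1,\dots,y_j,\tilde x_{j+1},\dots,\tilde x_{j+i}).$$
The coordinates $j+1,\dots,k$ do not occur in $y_1,\dots,y_j$, so any $i$ of them give the same value. Hence $\psi_j$ is concave, with increments in $[0,1]$. Extend it to real $i$ by linear interpolation, and as a constant beyond $k-j$. We must show that
$$\psi_k(0)\ge\psi_0(\lceil(1-2/b)k\rceil)-4b^2.$$

*Step 1: The value of one measurement.* We claim that, for integers $j\ge1$ and $h\ge2$ and real $0\le i\le k-j+1-h$,
$$\psi_j(i)-\psi_{j-1}(i)\ge\frac1h\big[\psi_{j-1}(i+h)-\psi_{j-1}(i+1)\big].\tag{16}$$
By interpolation, we may take $i$ to be an integer. Choose $S\subseteq\{j+1,\dots,k\}$ of size $i$, and distinct indices $j_1=j,j_2,\dots,j_h$ in $\{j,\dots,k\}\setminus S$. Put $Y=(y_1,\dots,y_{j-1},\tilde x[S])$. The left side of (16) is $H(y_j\mid Y)$.

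Exchanging the coordinates $j$ and $j_l$ fixes $Y$ and $z_j$. So $H(\tilde x_{j_l}+z_j\mid Y)=H(y_j\mid Y)$ for each $l$. Therefore
$$\begin{aligned}h\,H(y_j\mid Y)&\ge H(\tilde x_{j_1}+z_j,\dots,\tilde x_{j_h}+z_j\mid Y)\\&\ge H(\tilde x_{j_2}-\tilde x_{j_1},\dots,\tilde x_{j_h}-\tilde x_{j_1}\mid Y,\tilde x_{j_1})\\&=\psi_{j-1}(i+h)-\psi_{j-1}(i+1),\end{aligned}$$
which is (16).

*Step 2: Trading measurements for coordinates.* We sum (16) along a random path, chosen so that it rarely meets a point where the slope of $\psi_j$ drops abruptly. Let $k_1=k-b$ and $T=\lceil k/b\rceil\le k_1$, and let $\xi$ be uniform on $[0,1]$. Define
$$i_t=\begin{cases}\xi t/2,&0\le t\le T,\\ \xi T/2+(1-1/b)(t-T),&T\le t\le k_1.\end{cases}$$
For $0\le t<k_1$, put
$$\Delta_t=\psi_{k_1-t}(i_t)-\psi_{k_1-t-1}(i_{t+1}).$$
Fix $t$, and let $u$ be the right derivative of $\psi_{k_1-t-1}$. It is non-increasing, with values in $[0,1]$. Since $i_t\le t$, inequality (16) applies with $j=k_1-t$, $i=i_t$ and any $2\le h\le b$.

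For $t<T$, take $h=2$. By concavity,
$$\Delta_t\ge\tfrac12\big[u(i_t+2)-\xi\,u(i_t)\big].$$
So $\mathbb E\Delta_t\ge-1/4$. When $t\ge4$, we have $\mathbb Eu(i_t+2)\ge\int_{4/t}^1u(yt/2)\,dy$, and hence
$$\mathbb E\Delta_t\ge-\frac12\int_0^{4/t}y\,dy=-\frac4{t^2}.$$
These steps contribute at least $-3$ in total.

For $t\ge T$, take $h=b$. Then
$$\Delta_t\ge-(1-1/b)\big[u(i_t)-u(i_t+b)\big].$$
The variable $i_t$ has density at most $2/T$, and $\int_0^\infty[u(y)-u(y+b)]\,dy\le b$. So $\mathbb E\Delta_t\ge-2b/T$. These steps contribute at least $-2b^2$ in total.

Summing over $t$ gives
$$\psi_k(0)\ge\psi_{k_1}(0)\ge\mathbb E\psi_0(i_{k_1})-2b^2-3.$$
Finally, $i_{k_1}\ge\lceil(1-2/b)k\rceil-b-2$, and $\psi_0$ has slope in $[0,1]$. The total loss is at most $2b^2+b+5\le4b^2$. ∎
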